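# A short proof that the harmonic sorter takes Θ(n log² n) comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The harmonic sorter repeatedly picks positions $i<j$ with probability proportional to $1/(j-i)$ and puts their entries in order. Olesker-Taylor proved by a multiscale argument that its worst-case sorting time is $\Theta(n\log^2 n)$. We give a proof of a few lines: in expectation, each step multiplies the total size of the inversions by exactly the same factor, whatever the current list. The resulting upper bound is $(3+o(1))\,n\ln^2 n$. In a supplement we show that the constant 3 is sharp.

## 1. The theorem

Let $x=(x_1,\dots,x_n)$ be a list from a totally ordered set, with $n\ge3$ and ties allowed. To *sort the pair* $i<j$ is to exchange $x_i$ and $x_j$ if $x_i>x_j$. At each step, independently, the harmonic sorter draws the pair $i<j$ with probability $\frac1{W(j-i)}$ and sorts it. Here
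$$W=\sum_{i<j}\frac1{j-i}=n(H_n-1)\sim n\ln n,\qquad H_n=\sum_{k=1}^n\frac1k .$$
Let $X_t$ be the list after $t$ steps, and let $T$ be the first $t$ at which it is sorted.

**Theorem 1.**

(a) For every initial list and every integer $t\ge0$,
$$\mathbb P(T>t)\le n^3e^{-t/W},\qquad \mathbb E\,T\le 3W\ln n+W+1 .$$
In particular, for any $c>0$, the list is sorted after $\lceil(3+c)W\ln n\rceil$ steps with probability at least $1-n^{-c}$.

(b) For the initial permutation $(2,1,4,3,\dots)$, ending in $n$ if $n$ is odd,
$$\mathbb P\bigl(T\le\tfrac12(W-1)\ln n\bigr)\le e^{-\sqrt n/3},\qquad \mathbb E\,T=WH_{\lfloor n/2\rfloor}.$$

Thus the worst-case sorting time is $\Theta(n\log^2n)$, both in expectation and with polynomially small failure probability. This is the main theorem of Olesker-Taylor [8, Theorem 1.5], with explicit constants.

### Previous work

The proof of the upper bound in [8] reduces to 0–1 lists, pads them to balanced lists whose length is a power of two, and passes to continuous time. It then cuts the array into dyadic intervals, and derives and solves a two-parameter recurrence for the expected number of misplaced entries in each interval. It ends with union bounds over scales and thresholds.

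I know of no other proof. Bierwirth, Doerr and Lengler [1] recently showed that the order $n\log^2n$ is optimal among fixed distributions that depend only on $j-i$. They quote [8] for the matching upper bound.

### What is new

The new observation is that a known measure of disorder is an exact eigenfunction of the harmonic sorter (equation (2) below). This replaces all the steps listed above. The limit law in Section 4 is also new, to my knowledge. It is not needed for Theorem 1.

The ingredients have a history. The measure is the weighted inversion number used in [4, 5] to study noisy sorting. For permutations, identity (1) appears in [4] and, in an equivalent form, in [9]. Du and Wan [3, Lemma 2.1] use the same potential, and its change under an exchange, in a scale-by-scale analysis of Shellsort. Passing from a contraction in expectation to a hitting time is the standard multiplicative drift argument [2]. The example in (b) is from [8]. Everything we use is proved below.

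## 2. Proof of Theorem 1

Replace each entry by its rank among the distinct values. This changes no comparison, so we may assume that the entries lie in $\{1,\dots,n\}$. Write $a_+=\max(a,0)$ and define
$$D(x)=\sum_{i<j}(x_i-x_j)_+ .$$
This is an integer between $0$ and $n^3$, and it is zero exactly when $x$ is sorted.

**Lemma 2.** Sorting the pair $i<j$ lowers $D$ by exactly $(j-i)(x_i-x_j)_+$.

*Proof.* Exchange two neighbours $x_k=a$ and $x_{k+1}=b$. No other two entries change their relative order, so $D$ changes by $(b-a)_+-(a-b)_+=b-a$. Meanwhile $\sum_k kx_k$ changes by $a-b$. Exchanges of neighbours generate all rearrangements, so
$$D(x)+\sum_k kx_k\quad\text{is the same for all rearrangements of }x. \tag{1}$$
Sorting the pair $i<j$ raises $\sum_k kx_k$ by $(j-i)(x_i-x_j)_+$. ∎

**Upper bound.** The factor $j-i$ in Lemma 2 cancels the harmonic weight:
$$\mathbb E\bigl[D(X_{t+1})\mid X_t=x\bigr]=D(x)-\sum_{i<j}\frac{(j-i)(x_i-x_j)_+}{W(j-i)}=\Bigl(1-\frac1W\Bigr)D(x). \tag{2}$$
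By Markov's inequality,
$$\mathbb P(T>t)=\mathbb P\bigl(D(X_t)\ge1\bigr)\le\Bigl(1-\frac1W\Bigr)^tD(X_0)\le n^3e^{-t/W}.$$
With $t_0=\lceil3W\ln n\rceil$, this gives $\mathbb P(T>t_0+s)\le(1-1/W)^s$ for all integers $s\ge0$. Summing over $s$ gives $\mathbb E\,T\le t_0+W$. ∎

**Lower bound.** Start from $(2,1,4,3,\dots)$. Only the $m=\lfloor n/2\rfloor$ pairs $(2k-1,2k)$ can ever cause an exchange, and $T$ is the first time all of them have been drawn. This is the coupon collector problem. While $k$ pairs remain, the mean wait for the next is $W/k$, so $\mathbb E\,T=WH_m$.

Let $A_k$ be the event that the $k$th pair is drawn in the first $t$ steps. Conditioning on its complement amounts to redrawing every occurrence of that pair, which can only help $A_1\cap\dots\cap A_{k-1}$. Hence $A_k$ is negatively correlated with this intersection, and
$$\mathbb P(T\le t)\le\prod_{k=1}^m\mathbb P(A_k)\le\exp\bigl(-m(1-1/W)^t\bigr).$$
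Finally, $m\ge n/3$, and $(1-1/W)^t\ge e^{-t/(W-1)}\ge n^{-1/2}$ for $t\le\frac12(W-1)\ln n$. ∎

This completes the proof of Theorem 1.

## 3. Parallel and faulty comparisons

The same proof handles the variants considered in [8].

**Corollary 3.** Let $0<\alpha\le1$. Suppose that each round sorts a random set of disjoint pairs. Suppose also that, conditionally on the past, each pair $i<j$ belongs to this set with probability at least $\alpha/(j-i)$. Then the number $T$ of rounds needed to sort satisfies
$$\mathbb P(T>t)\le n^3e^{-\alpha t},\qquad \mathbb E\,T\le\frac{3\ln n+1}{\alpha}+1 .$$

*Proof.* The increments of $\sum_k kx_k$ from disjoint pairs add up. By (1), a round therefore lowers $D$ by at least $\alpha D$ in conditional expectation. Conclude as above, with $\alpha$ in place of $1/W$. ∎

This condition on the marginals is the one through which [8, §5.4] analyses its two parallel sorters. The corollary also covers the fault model of [8], in which a comparison works with probability at least $p$ and otherwise does nothing: take $\alpha=p/W$.

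## 4. Supplement: the constant 3 is sharp

We now show that the use of Markov's inequality in Section 2 loses almost nothing in the worst case.

**Theorem 4.** Fix $\varepsilon>0$. For each large $n$, start from a permutation with $D_0:=D(X_0)\ge\varepsilon n^3$. Then, for every real $z$,
$$\mathbb P\bigl(T\le W(\ln D_0+z)\bigr)\longrightarrow\exp(-e^{-z})\qquad(n\to\infty).$$

The reversed list has $D_0=\binom{n+1}3$. Together with Theorem 1(a), this shows that the worst-case expected sorting time is $(3+o(1))\,n\ln^2n$.

Write $x^{ij}$ for $x$ with the pair $i<j$ sorted, and put
$$Lf(x)=\sum_{i<j}\frac{f(x^{ij})-f(x)}{j-i}.$$
For an inversion, meaning a pair $i<j$ with $x_i>x_j$, write $u=j-i$ and $v=x_i-x_j$. Let $\sum^*$ denote a sum over inversions, so that $D=\sum^*v$. Define
$$F=\sum\nolimits^*u^2v,\qquad G=F-D,\qquad R=\sum\nolimits^*(u-1)v,\qquad V=\sum\nolimits^*uv^2 .$$
Lemma 2 gives
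$$LD=-D,\qquad L(D^2)=-2D^2+V. \tag{3}$$

**Lemma 5.** $LG=-\frac{11}6G+R$.

*Proof.* The values of $G$ and $R$ at $x$ are the sums over $k$ of their values at the 0–1 lists $(\mathbf 1[x_i>k])_i$. Thresholding commutes with sorting a pair, so it suffices to treat 0–1 lists.

Translate the positions to half-integers so that the sorted list has its ones exactly at the positive positions. Put $Q=F-D^2$ and $S=\sum^*(i^2+j^2)$.

Consider the move that replaces $01$ by $10$ at positions $c-\frac12,\,c+\frac12$. Before the move, let $A$ be the set of positions of ones to the left of $c$, and $B$ the set of positions of zeros to the right of $c$. The ones occupy $(\{r:r>c\}\setminus B)\cup A$. Compare their number and the sum of their positions with those in the sorted list. Using (1), we get
$$|A|-|B|=c,\qquad D=\frac{c^2}2+\sum_{j\in B}j-\sum_{i\in A}i .$$

The move creates the inversion $(c-\frac12,c+\frac12)$. It also turns $(i,c-\frac12)$ into $(i,c+\frac12)$ for $i\in A$, and $(c+\frac12,j)$ into $(c-\frac12,j)$ for $j\in B$. The increments are therefore $\Delta D=1$ and
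$$\Delta F=1+2\sum_{i\in A}(c-i)+2\sum_{j\in B}(j-c)=1+2D+c^2,$$
$$\Delta S=2c^2+\tfrac12+2c\,(|A|-|B|)=4c^2+\tfrac12 .$$
In particular $\Delta Q=c^2$. (This is the classical identity relating the squared hook lengths and squared contents of a partition; see [7, Chapter I, §1].)

Every 0–1 list is reached from its sorted form by such moves, so $S=4Q+D/2$. Next, $\varphi(r)=r^3/3-r/12$ satisfies $\varphi(c+\frac12)-\varphi(c-\frac12)=c^2$. Hence $Q+\sum_r\varphi(r)x_r$ is invariant under rearrangement, and sorting an inversion $(i,j)$ lowers $Q$ by $\varphi(j)-\varphi(i)$. It follows that
$$-LQ=\sum\nolimits^*\Bigl(\frac{i^2+ij+j^2}3-\frac1{12}\Bigr)=\frac S2-\frac F6-\frac D{12}=2Q-\frac G6 .$$
For 0–1 lists we have $V=R+D$. Since $G=Q+D^2-D$, equation (3) yields
$$LG=\Bigl(-2Q+\frac G6\Bigr)+(-2D^2+R+D)+D=-\frac{11}6G+R.\qquad∎$$

**Lemma 6.** For permutations, $V\le768F$.

*Proof.* Let $d_i=|x_i-i|$. An inversion $(i,j)$ has $u+v\le2\max(d_i,d_j)$. Charge its term $uv^2$ to an endpoint with the larger $d$. Position $i$ receives at most $4d_i$ charges, each at most $8d_i^3$. So $V\le32\sum_id_i^4$.

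The entry $x_i$ has at least $d_i$ smaller entries on its right if $x_i>i$, and at least $d_i$ larger entries on its left if $x_i<i$. These inversions have distinct values of $u$ and distinct values of $v$. By the rearrangement inequality [6, Theorem 368], they contribute to $F$ at least
$$\sum_{u=1}^{d_i}u^2(d_i+1-u)=\frac{d_i(d_i+1)^2(d_i+2)}{12}\ge\frac{d_i^4}{12}.$$
Each inversion is counted at most twice, so $\sum_id_i^4\le24F$. ∎

*Proof of Theorem 4.* Perform the steps at the times of an independent Poisson process of rate $W$. This gives a chain $(Y_s)$ with generator $L$. Its sorting time $\tau$ satisfies $\mathbb E(\tau-T/W)^2=\mathbb E\,T/W^2\to0$. So it suffices to find the limit of $\mathbb P(\tau\le\ln D_0+z)$. We examine the chain at time $\sigma=2.9\ln n$.

*Step 1: only inversions between neighbours remain.* Put $g(s)=\mathbb E\,G(Y_s)$, so $g(0)\le n^5$. By (3), $\mathbb E\,D(Y_s)=D_0e^{-s}$. Comparing terms for each integer $u\ge1$ gives $R\le G/12+3D$ and $R\le G/3$. Lemma 5 therefore gives both
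$$g'\le-\tfrac74g+3n^3e^{-s}\qquad\text{and}\qquad g'\le-\tfrac32g .$$
The first inequality implies
$$g(s)\le n^5e^{-7s/4}+4n^3e^{-s}, \tag{4}$$
so $g(\frac83\ln n)\le5n^{1/3}$. The second then implies $g(\sigma)\le5n^{-1/60}$.

Thus $G(Y_\sigma)=0$ with probability tending to one. On this event every inversion has $u=1$, so $Y_\sigma$ is a product of exactly $D(Y_\sigma)$ disjoint transpositions of neighbours.

*Step 2: their number is concentrated.* By (3), Lemma 6 and (4),
$$\operatorname{Var}\bigl(e^\sigma D(Y_\sigma)\bigr)=\int_0^\sigma e^{2s}\,\mathbb E\,V(Y_s)\,ds=O\bigl(n^5e^{\sigma/4}+n^3e^\sigma\bigr)=O(n^{5.9}).$$
This is $o(D_0^2)$, so $e^\sigma D(Y_\sigma)/D_0\to1$ in probability.

*Step 3: conclusion.* For large $n$ we have $\ln D_0+z>\sigma$. On the event in Step 1, the remaining transpositions are undone independently, each at rate 1. On that event, therefore,
$$\mathbb P(\tau\le\ln D_0+z\mid Y_\sigma)=\Bigl(1-\frac{e^{\sigma-z}}{D_0}\Bigr)^{D(Y_\sigma)}.$$
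Since $e^\sigma/D_0\to0$, Step 2 shows that this tends to $\exp(-e^{-z})$ in probability. Bounded convergence finishes the proof. ∎
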